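\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtangle}{Theorem \ref{thm:tangle}}
\newtheorem*{introknots}{Theorem \ref{thm:knots}}
\newtheorem*{introlinks}{Theorem \ref{thm:links}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ev}{\varepsilon}
\newcommand{\xb}{\bar x}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sw}{\mathsf w}

\title[Realization of HOMFLYPT Coefficient Polynomials]
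{Tangle Arithmetic, the Arf Invariant, and Realization of
HOMFLYPT Coefficient Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the realization problem for the HOMFLYPT polynomial of knots to every
finite order in $z$. That is, for every $n$, we determine which sequences of
Laurent polynomials occur as the coefficients of $1,z^2,\ldots,z^{2n-2}$. The
case $n=1$ is a theorem of Kawauchi. In general there are exactly two
restrictions: a divisibility condition coming from the $\mathfrak{sl}_1$
specialization, and a congruence modulo $2^n$ coming from the Arf invariant. We
solve the same problem for two-component links, and we find all relations among
the integer-valued finite type invariants of knots obtained by expanding the
HOMFLYPT polynomial.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be an oriented link, and let $P_L(v,z)$ be its HOMFLYPT polynomial
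\cite{HOMFLY,PT}, normalized by
\[
v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0},\qquad P_{\bigcirc}=1.
\]
Throughout, we write
\[
x=v^2,\qquad \xb=x^{-1},\qquad y=z^2,\qquad u=x-2+\xb,\qquad D=u-y.
\]
Let $\Lambda=\ZZ[x^{\pm1}]$ and $R=\Lambda[y]$, and let $\ev\colon R\to\ZZ$ be
evaluation at $(x,y)=(-1,-2)$. If $K$ is a knot, then
\[
P_K=p_0(K)+p_1(K)\,y+p_2(K)\,y^2+\cdots
\]
for certain $p_k(K)\in\Lambda$, called the \emph{coefficient polynomials} of $K$.

\subsection{Realization Problems}
Seifert determined which polynomials are Alexander polynomials of knots
\cite{Seifert}. Jones posed the same problem for his polynomial (see
\cite[Problem~1.2]{Ohtsuki}). For the two-variable polynomial $P_K$, the problem
comes with a natural filtration:
\begin{quote}
Given $n\geq1$, which sequences in $\Lambda^n$ have the form
$(p_0(K),\ldots,p_{n-1}(K))$?
\end{quote}
Kawauchi settled the case $n=1$ \cite{Kawauchi}: the polynomials $p_0(K)$ are
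exactly the elements of $1+u\Lambda$. Fujii later realized all of them by
two-bridge knots \cite{Fujii}. For larger $n$, Kawauchi \cite{Kawauchi},
Miyazawa \cite{Miyazawa}, and Takioka \cite{Takioka} constructed infinite
families that share their first $n$ coefficient polynomials with a given knot.
Thus, any sequence that occurs does so infinitely often. To our knowledge, the
sequences that occur had not been determined for any $n\geq2$.

We determine them for all $n$. Part~\ref{part:technique} proves an approximation
theorem for tangles, and Part~\ref{part:applications} applies it to knots,
two-component links, and finite type invariants. We do not characterize the
untruncated polynomials, which obey further restrictions
(see Section~\ref{sec:full}).

\subsection{Part \ref{part:technique}. Technique}
Following Conway \cite{Conway} and Lickorish--Millett \cite{LM}, we record a
two-string tangle by a pair $(p,a)\in R^2$, where $p$ is the HOMFLYPT polynomial
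of a closure of the tangle. Let $\TT$ be the set of pairs that arise
(Definition~\ref{def:T}). Placing two tangles side by side combines their
fractions $\varphi=a/p$ according to the rule
\[
\varphi\oplus\varphi'=\varphi+\varphi'+(x-1)\varphi\varphi'.
\]
If both fractions vanish at $y=0$, then this is addition to leading order. Other
tangle operations multiply a fraction, again to leading order, by $x^{\pm1}$, by
$1-x-xy$, and by $x-1-y$. We combine these operations so that their leading terms
cancel and a single factor of $y$ is left. This carries leading coefficients from
each order in $y$ to the next. Four short computations supply the first order,
and we obtain the following result.

\begin{introtangle}
Let $a\in R$ satisfy $\ev(a)\in\{0,1\}$. For every $n\geq1$, some element of
$\TT$ is congruent to $(1,a)$ modulo $y^n$.
\end{introtangle}

Correcting an invariant one graded piece at a time is familiar from the work of
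Gusarov \cite{Gusarov} and Habiro \cite{Habiro} on finite type invariants. Here
each graded piece has infinite rank, since we prescribe the whole Laurent
polynomial $p_k(K)$ rather than finitely many of its derivatives at $x=1$.
Tangle sums were used to improve congruences for the Jones polynomial by Eliahou
and Fromentin \cite{EF}.

\subsection{Part \ref{part:applications}. Applications}

\subsubsection{Knots}
Our main application answers the question above.

\begin{introknots}
Let $n\geq1$ and $p_0,\ldots,p_{n-1}\in\Lambda$. For $0\leq k<n$, set
\[
q_k=\frac{p_0+p_1u+\cdots+p_ku^k-1}{u^{k+1}}.
\]
There is a knot $K$ with $p_k(K)=p_k$ for all $0\leq k<n$ if and only if
\begin{enumerate}
\item[(i)] $q_0,\ldots,q_{n-1}$ belong to $\Lambda$, and
\item[(ii)] $\sum_{k=0}^{n-1}(-2)^kq_k(-1)$ is congruent to $0$ or $1$
modulo $2^n$.
\end{enumerate}
\end{introknots}

\begin{example}
When $n=1$, condition (ii) is vacuous, and we recover Kawauchi's theorem. When
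$n=2$, it says that $q_1(-1)\equiv\binom{q_0(-1)}{2}\pmod 2$. For instance, there
is a knot whose HOMFLYPT polynomial begins with $1+2(v^{-1}-v)^2z^2$, but there
is none whose polynomial begins with $1+(v^{-1}-v)^2z^2$.
\end{example}

\subsubsection{Links}
If $L$ has $d\in\{1,2\}$ components, then there is a unique $Q_L\in R$ such that
\begin{equation}\label{eq:Q}
(vz)^{d-1}P_L=(1-x)^{d-1}+DQ_L
\end{equation}
(Lemma~\ref{lem:necessary}). Since $y$ does not divide $D$, knowing the left side
modulo $y^n$ is the same as knowing $Q_L$ modulo $y^n$. In these terms, knots and
two-component links can be treated together.

\begin{introlinks}
Let $d\in\{1,2\}$, $n\geq1$, and $Q\in R$. There is a $d$-component link $L$ with
$Q_L\equiv Q\pmod{y^n}$ if and only if $\ev(Q)$ is congruent modulo $2^n$ to an
element of $\{0,\ldots,d\}$.
\end{introlinks}

\subsubsection{Finite type invariants}
The Taylor coefficients of $Q_K$ at $(x,y)=(1,0)$ are integer-valued finite type
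invariants. Theorem~\ref{thm:vassiliev} gives their joint range. They satisfy one
parity relation in each of the orders $4,6,8,\ldots$ and are otherwise arbitrary.

\part{Technique}\label{part:technique}

This part proves Theorem~\ref{thm:tangle}.
\begin{itemize}
\item Section~\ref{sec:background} records the two classical restrictions and
sets up the arithmetic of tangles.
\item Section~\ref{sec:twists} uses twists to control tangles modulo $y$.
\item Section~\ref{sec:higher} controls all higher powers of $y$.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Two Restrictions}
Let $L$ have $d$ components. We use two published facts. First,
$(vz)^{d-1}P_L\in R$ \cite[Proposition~22]{LM}. Second, the number
$P_L(i,i\sqrt2)$, which is the Jones polynomial at $t=i$, belongs to
$\{0,\pm(\sqrt2)^{d-1}\}$, and it equals $(-1)^{\mathrm{Arf}(L)}$ when $L$ is a
knot \cite{Murakami}.

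\begin{lemma}\label{lem:necessary}
If $L$ has $d\in\{1,2\}$ components, then \eqref{eq:Q} holds for a unique
$Q_L\in R$, and $\ev(Q_L)\in\{0,\ldots,d\}$.
\end{lemma}

\begin{proof}
When $z=v^{-1}-v$, the constant function $1$ satisfies the skein relation, so
$P_L=1$. This substitution sends $y$ to $u$ and $vz$ to $1-x$. Hence, $u-y$
divides $(vz)^{d-1}P_L-(1-x)^{d-1}$ in $R$.

At $(v,z)=(i,i\sqrt2)$, we have $(x,y)=(-1,-2)$, $vz=-\sqrt2$, and $D=-2$.
Therefore, $1-2\ev(Q_L)=\pm1$ if $d=1$, and $2-2\ev(Q_L)\in\{0,\pm2\}$ if $d=2$.
\end{proof}

The ideal that governs our constructions is
\[
\fa=(2,x-1)=(2,x+1)=\{g\in\Lambda: g(-1)\text{ is even}\}.
\]

\begin{lemma}\label{lem:parity}
Let $F\in R$ and $g\in\Lambda$. If $\ev(F)=0$ and $F\equiv y^kg\pmod{y^{k+1}}$,
then $g\in\fa$.
\end{lemma}

\begin{proof}
Write $F=y^k(g+yF')$ with $F'\in R$. Applying $\ev$ gives $g(-1)=2\ev(F')$.
\end{proof}

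\subsection{Tangles}
Our tangles are drawn in a square. They are oriented so that they enter at the
corners NW and SE and leave at NE and SW. Let $\sH$ and $\sV$ be the crossingless
tangles with two horizontal arcs and with two vertical arcs. We work in the skein
module, which consists of $\ZZ[v^{\pm1},z^{\pm1}]$-linear combinations of isotopy
classes of tangles modulo the skein relation. In this module, a split unknot
contributes the factor $\delta=(1-x)/(vz)$, and tying a knot $K$ into an arc
contributes the factor $P_K$.

Call a tangle \emph{horizontal} if it consists of an arc from NW to NE and an arc
from SE to SW, with no closed components. Joining SW to NW and NE to SE turns
such a tangle into a knot, its \emph{denominator}. Joining NE to NW and SW to SE
turns it into a two-component link, its \emph{numerator}.

\begin{definition}\label{def:T}
For $Z=(p,a)\in R^2$, let $a(Z)=a$ and $\mu(Z)=p+(x-1)a$. Let $\TT$ be the set of
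$Z\in R^2$ such that some horizontal tangle equals
\[
\mu(Z)\,\sH+vz\,a(Z)\,\sV
\]
in the skein module.
\end{definition}

The functions $\mu$ and $a$ form a second system of linear coordinates on $R^2$.
We indicate it by square brackets, so $(p,a)=[p+(x-1)a,\,a]$. Let
$O=(1,0)=[1,0]$. For $Z=(p,a)$ and $Z'=(p',a')$, define the bilinear operations
\begin{align*}
\langle Z,Z'\rangle&=pp'-xDaa',\\
Z\oplus Z'&=\bigl(pp',\ pa'+p'a+(x-1)aa'\bigr),\\
Z\otimes Z'&=\bigl(\langle Z,Z'\rangle,\ a\,\mu(Z')\bigr).
\end{align*}
We will often use the identity $xD=(x-1)^2-xy$.

\begin{proposition}\label{prop:arithmetic}
The set $\TT$ contains $(1,1)$, $(1,-\xb)$, and $(P_K,0)$ for every knot $K$. It
is closed under $\oplus$ and $\otimes$. If a horizontal tangle represents
$(p,a)$, then its denominator $K$ and its numerator $L$ satisfy
\begin{equation}\label{eq:closures}
P_K=p\qquad\text{and}\qquad vzP_L=(1-x)p-xDa.
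\end{equation}
\end{proposition}

\begin{proof}
By the skein relation, a horizontal full twist equals $x\sH+vz\sV$ if its two
crossings are positive and $\xb\sH-v^{-1}z\sV$ if they are negative. These give
$(1,1)$ and $(1,-\xb)$. Tying $K$ into an arc of $\sH$ gives $(P_K,0)$.

Take horizontal tangles representing $Z=(p,a)=[\mu,a]$ and
$Z'=(p',a')=[\mu',a']$. Placing them side by side gives a horizontal tangle. The
identity for this operation is $\sH$, and two copies of $\sV$ give $\delta\sV$.
The result therefore represents
\begin{equation}\label{eq:sum}
[\mu\mu',\ \mu a'+\mu'a+(1-x)aa']=Z\oplus Z'.
\end{equation}

Next, rotate the second tangle by $180^\circ$ about the NW--SE diagonal. This
rotation preserves skein triples and exchanges $\sH$ with $\sV$, so the rotated
tangle equals $\mu'\sV+vza'\sH$. Stacking the first tangle on top of it gives a
horizontal tangle. The identity for stacking is $\sV$, and two copies of $\sH$
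give $\delta\sH$. The result therefore represents
\[
[\mu p'+xyaa',\ a\mu']=\bigl(pp'+(xy-(x-1)^2)aa',\ a\mu'\bigr)=Z\otimes Z'.
\]

Finally, the denominators of $\sH$ and $\sV$ have polynomials $1$ and $\delta$,
and their numerators have polynomials $\delta$ and $1$. Thus,
$P_K=\mu+(1-x)a$ and $vzP_L=(1-x)\mu+xya$, which is \eqref{eq:closures}.
\end{proof}

\begin{lemma}\label{lem:tangle-arf}
If $(p,a)\in\TT$ and $p\equiv1\pmod y$, then $\ev(p)=1$ and $\ev(a)\in\{0,1\}$.
\end{lemma}

\begin{proof}
We have $p=1+DQ_K$ for a knot $K$, and $y$ divides $Q_K$. Thus, $\ev(Q_K)$ is
even, so it is $0$ by Lemma~\ref{lem:necessary}. The first coordinate of
$(p,a)\otimes(1,-\xb)$ is $1+D(Q_K+a)$. This is also the polynomial of a knot, so
$\ev(a)\in\{0,1\}$ by the same lemma.
\end{proof}

\section{Twists and the Constant Term}\label{sec:twists}

The goal of this section is to construct linear maps that preserve $\TT$ and fix
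the first coordinate.

\subsection{Words in Two Twists}
Define linear operators on $R^2$ by $EZ=Z\oplus(1,1)$ and $XZ=Z\otimes(1,1)$. In
our two coordinate systems,
\begin{equation}\label{eq:EX}
\begin{aligned}
E(p,a)&=(p,\ p+xa), &\qquad E[\mu,a]&=[x\mu,\ \mu+a],\\
X(p,a)&=(p-xDa,\ xa), &\qquad X[\mu,a]&=[\mu+xya,\ xa].
\end{aligned}
\end{equation}
Their inverses are obtained by using $(1,-\xb)$ in place of $(1,1)$:
\[
E^{-1}(p,a)=(p,\ \xb(a-p)),\qquad X^{-1}(p,a)=(p+Da,\ \xb a).
\]
Hence, every word in $E^{\pm1}$ and $X^{\pm1}$, read as a composition of
operators, preserves $\TT$.

For $j\in\ZZ$, let $U_j=X^{j+1}EX^{-j}$. For $f=\sum_jc_jx^j\in\Lambda$, let
$\sw_f=\prod_jU_j^{c_j}$, with the factors in increasing order of $j$.

\begin{lemma}\label{lem:translation}
Let $f\in\Lambda$ and $m=f(1)$. Each of $E$ and $X$ has exponent sum $m$ in
$\sw_f$, and
\[
\sw_f[\mu,a]\equiv x^m[\mu,\ a+f\mu]\pmod y.
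\]
\end{lemma}

\begin{proof}
Each letter has exponent sum $1$ in $U_j$, and \eqref{eq:EX} gives
$U_j[\mu,a]\equiv x[\mu,\,a+x^j\mu]\pmod y$.
\end{proof}

\subsection{Maps Fixing the Denominator}
Given a word $\sw$, let $\sw^*$ be its image under the substitution
$E\mapsto X^{-1}$, $X\mapsto E^{-1}$, with the order of the letters unchanged.
Define
\[
\Phi_{\sw}(Z)=(\sw O)\otimes(\sw^*Z).
\]
This map is $R$-linear and preserves $\TT$. The device of applying compensating
twists to two tangles is used in \cite{EKT,Watson} to preserve the Jones
polynomial.

\begin{lemma}\label{lem:Phi}
For $Z=(p,a)$, we have
$\Phi_{\sw}(Z)=\bigl(p,\ a(\sw O)\,\mu(\sw^*Z)\bigr)$.
\end{lemma}

\begin{proof}
Both $\langle EZ,Z'\rangle$ and $\langle Z,XZ'\rangle$ equal
$pp'-xDpa'-x^2Daa'$. Since the pairing is symmetric, it follows that
\[
\langle EZ,X^{-1}Z'\rangle=\langle Z,Z'\rangle=\langle XZ,E^{-1}Z'\rangle
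\]
for all $Z,Z'$. Hence, $\langle\sw O,\sw^*Z\rangle=\langle O,Z\rangle=p$.
\end{proof}

\begin{proposition}\label{prop:constant}
For every $f\in\Lambda$, there are $b,c\in R$ with
\[
b\equiv f\qquad\text{and}\qquad c\equiv(x-1)f\pmod y
\]
such that the map $(p,a)\mapsto(p,\,bp+ca)$ preserves $\TT$. In particular,
$(1,b)\in\TT$.
\end{proposition}

\begin{proof}
Use $\Phi_{\sw}$ with $\sw=\sw_f$, and let $m=f(1)$. By
Lemma~\ref{lem:translation}, we have $a(\sw O)\equiv x^mf\pmod y$, and $E$ has
exponent sum $-m$ in $\sw^*$. Modulo $y$, the operator $E$ multiplies $\mu$ by
$x$, while $X$ fixes $\mu$. Thus, $\mu(\sw^*Z)\equiv x^{-m}\mu(Z)$, and the second
coordinate of $\Phi_{\sw}(p,a)$ is congruent to $f\cdot(p+(x-1)a)$.
\end{proof}

We also need two of these maps exactly. Let
\[
\alpha=1-x-xy\qquad\text{and}\qquad\beta=1-\xb-\xb y.
\]

\begin{lemma}\label{lem:scaling}
If $(p,a)\in\TT$, then $(p,\alpha a)$ and $(p,\beta a)$ belong to $\TT$.
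\end{lemma}

\begin{proof}
Let $\mu=p+(x-1)a$. Lemma~\ref{lem:Phi} and \eqref{eq:EX} give
\[
\Phi_{E^{-1}}(p,a)=\bigl(p,\ -\xb(\mu+xya)\bigr)
\qquad\text{and}\qquad
\Phi_{E}(p,a)=(p,\ \mu-ya).
\]
Applying $E$ to the first pair gives $(p,\alpha a)$, and applying $E^{-1}$ to the
second gives $(p,\beta a)$.
\end{proof}

\section{Higher Coefficients}\label{sec:higher}

\subsection{Leading Terms}
Consider the set of fractions
\[
\FF=\{a/p:\ (p,a)\in\TT,\ (p,a)\equiv(1,0)\ (\mathrm{mod}\ y)\}
\subseteq y\Lambda[[y]].
\]
By Proposition~\ref{prop:arithmetic} and Lemma~\ref{lem:scaling}, if
$\varphi,\varphi'\in\FF$, then $\FF$ also contains
\begin{equation}\label{eq:operations}
\varphi\oplus\varphi'=\varphi+\varphi'+(x-1)\varphi\varphi',\quad
X\varphi=\frac{x\varphi}{1-xD\varphi},\quad
X^{-1}\varphi=\frac{\xb\varphi}{1+D\varphi},\quad
\alpha\varphi,\quad\beta\varphi.
\end{equation}
For $k\geq1$, let
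\[
M_k=\{g\in\Lambda:\ \varphi\equiv y^kg\ (\mathrm{mod}\ y^{k+1})
\text{ for some }\varphi\in\FF\}.
\]
We will prove that $M_k$ contains $\fa$ for every $k$. Subtraction is missing
from \eqref{eq:operations}, and the next lemma supplies it.

\begin{lemma}\label{lem:ideal}
If there are $h_+,h_-\in M_k$ with $h_+(1)>0>h_-(1)$, then $M_k$ is an ideal of
$\Lambda$.
\end{lemma}

\begin{proof}
The set $M_k$ contains $0$. By \eqref{eq:operations}, it is closed under addition
and under multiplication by $x^{\pm1}$, $1-x$, and $1-\xb$. It is therefore
closed under multiplication by $\pm x^j(x-1)$ for all $j$, and hence by every
$c\in\Lambda$ with $c(1)\geq0$. It remains to show that $g\in M_k$ implies
$-g\in M_k$.

If $g(1)\geq0$, then $gh_-\in M_k$. If $g(1)<0$, then $(-g)h_+\in M_k$. In either
case, $M_k$ contains $-mg+(x-1)cg$ for some integer $m\geq1$ and some
$c\in\Lambda$. Adding the element $(m-1-(x-1)c)g$ of $M_k$ gives $-g$.
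\end{proof}

\subsection{The First Order}
Call $[\mu,a]\in\TT$ \emph{monomial} if $\mu$ is congruent modulo $y$ to a power
of $x$. By \eqref{eq:EX}, the operators $E^{\pm1}$ and $X^{\pm1}$ preserve this
property. For a monomial pair, write
\[
a/\mu\equiv r_0+r_1y\pmod{y^2}
\]
with $r_0,r_1\in\Lambda$, and call $(r_0;r_1)$ its \emph{jet}.

\begin{lemma}\label{lem:jets}
Suppose a monomial pair has jet $(r_0;r_1)$.
\begin{enumerate}
\item[(a)] If $r_0=0$, then $r_1\in M_1$.
\item[(b)] Applying $\sw_f$ changes the jet to $(r_0+f;\,r_1+h)$, where $h$
depends only on $f$ and $r_0$.
\item[(c)] The operators $U_0^{\pm1}$ and $U_{-1}^{\pm1}$ change the jet to
\begin{align*}
U_0&:\ (r_0+1;\ r_1-(r_0+1)^2), & U_0^{-1}&:\ (r_0-1;\ r_1+r_0^2),\\
U_{-1}&:\ (r_0+\xb;\ r_1-xr_0^2), & U_{-1}^{-1}&:\ (r_0-\xb;\ r_1+x(r_0-\xb)^2).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
If $r_0=0$, then the pair $(p,a)$ is congruent to $(x^m,0)$ modulo $y$ for some
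$m$. Since $p$ is the polynomial of a knot, $(x-1)^2$ divides $x^m-1$ by
Lemma~\ref{lem:necessary}. Thus, $m=0$ and $a/p\equiv r_1y\pmod{y^2}$. This
proves (a).

Let $r=a/\mu$. By Lemma~\ref{lem:translation}, the operator $\sw_f$ sends $r$ to
\[
\frac{f+r+y(n_1+n_2r)}{1+y(n_3+n_4r)},
\]
where $n_1,\ldots,n_4\in R$ depend only on $f$. Expanding modulo $y^2$ proves (b).
By \eqref{eq:EX}, the operators $U_0=XE$ and $U_{-1}=EX$ send $r$ to
\[
\frac{1+r}{1+y(1+r)}\qquad\text{and}\qquad\xb+\frac{r}{1+xyr},
\]
respectively. This proves (c).
\end{proof}

\begin{proposition}\label{prop:first}
We have $\fa\subseteq M_1$.
\end{proposition}

\begin{proof}
We exhibit four elements of $M_1$, using Lemma~\ref{lem:jets} throughout.

\smallskip\noindent\emph{First element.} Starting from $O$, we obtain the jets
\[
(0;0)\xrightarrow{U_0}(1;-1)\xrightarrow{U_{-1}}(1+\xb;\,-1-x)
\xrightarrow{U_0^{-1}}(\xb;g_1)\xrightarrow{U_{-1}^{-1}}(0;g_1),
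\]
where $g_1=(1+\xb)^2-(1+x)$. The inverse word takes $(0;0)$ to $(0;-g_1)$. Since
$g_1(1)=2$, Lemma~\ref{lem:ideal} shows that $M_1$ is an ideal.

\smallskip\noindent\emph{Second element.} Suppose $(1,b)\in\TT$, where
$b=b_0+b_1y$ with $b_0,b_1\in\Lambda$. Then
\[
Z_b=(1,1)\otimes(1,b)=[x(1+yb),\ 1+(x-1)b]
\]
is monomial, and its jet is given by
\begin{equation}\label{eq:Zb}
r_0=\xb\,(1+(x-1)b_0),\qquad r_1=(1-\xb)b_1-b_0r_0.
\end{equation}
Applying Lemma~\ref{lem:scaling} to $(1,-\xb)$ and $(1,1)$, we may take
\[
b=-\xb\alpha=1-\xb+y\qquad\text{or}\qquad b=\beta=1-\xb-\xb y.
\]
These choices give the same $r_0$, and their values of $r_1$ differ by $1-\xb^2$.
Applying $\sw_{-r_0}$ to both pairs produces two elements of $M_1$ with this same
difference. Hence, $1-x^2\in M_1$, and so
\[
1+x=x^2g_1-x(1-x^2)\in M_1.
\]

\smallskip\noindent\emph{Third element.} Since $E^{-1}(1,\alpha)=(1,-1-y)$, we
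may also take $b=-1-y$ in \eqref{eq:Zb}. We obtain
\[
(2\xb-1;\ -2+3\xb)\xrightarrow{U_0}(2\xb;\ -2+3\xb-4\xb^2)
\xrightarrow{U_{-1}^{-1}}(\xb;g_2)\xrightarrow{U_{-1}^{-1}}(0;g_2),
\]
where $g_2=-2+4\xb-4\xb^2$.

\smallskip\noindent\emph{Fourth element.} We have $U_0O=[x(1+y),\,x]$ and
$U_{-1}^{-1}O=[\xb(1+y),\,-\xb^2]$. By \eqref{eq:sum},
\[
U_0O\oplus U_{-1}^{-1}O=[(1+y)^2,\ (2+y)(1-\xb)].
\]
Starting from this monomial pair, we obtain
\begin{align*}
(2-2\xb;\ -3+3\xb)&\xrightarrow{U_0^{-1}}(1-2\xb;\ 1-5\xb+4\xb^2)
\xrightarrow{U_0^{-1}}(-2\xb;\ 2-9\xb+8\xb^2)\\
&\xrightarrow{U_{-1}}(-\xb;\ 2-13\xb+8\xb^2)\xrightarrow{U_{-1}}(0;g_3),
\end{align*}
where $g_3=2-14\xb+8\xb^2$.

\smallskip
The ideal $M_1$ contains $1+x$, $g_2$, and $g_3$, so it contains $g_2(-1)=-10$
and $g_3(-1)=24$. It therefore contains $2$.
\end{proof}

\subsection{Raising the Order}
The passage from $y^k$ to $y^{k+1}$ rests on the two identities
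\begin{equation}\label{eq:cancel}
\alpha+x\beta=-(1+x)y\qquad\text{and}\qquad 1+x\beta=x-y.
\end{equation}

\begin{proposition}\label{prop:all}
We have $\fa\subseteq M_k$ for every $k\geq1$.
\end{proposition}

\begin{proof}
The case $k=1$ is Proposition~\ref{prop:first}. Assume $\fa\subseteq M_k$. All
displayed congruences in this proof are modulo $y^{k+2}$. For
$\varphi\in y^k\Lambda[[y]]$, we have
\[
X\varphi\equiv x\varphi+x(x-1)^2\varphi^2.
\]
Thus, the only nonlinear terms created by $X$ and $\oplus$ are quadratic, with
coefficients divisible by $x-1$. These terms vanish modulo $y^{k+2}$ if $k\geq2$.
If $k=1$, they depend only on the coefficients of $y$ in the inputs.

Let $g\in\fa$. Choose $\varphi,\varphi'\in\FF$ congruent to $y^kg$ and $-y^kg$,
respectively, modulo $y^{k+1}$. Define $e\in\Lambda$ by
$\varphi+\varphi'\equiv y^{k+1}e\pmod{y^{k+2}}$. By \eqref{eq:cancel},
\begin{align}
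\alpha\varphi\oplus X(\beta\varphi)
 &\equiv y^{k+1}\bigl(-(1+x)g+\lambda_1g^2\bigr),\label{eq:one}\\
\varphi\oplus\varphi'
 &\equiv y^{k+1}\bigl(e+\lambda_2g^2\bigr),\label{eq:two}\\
\varphi\oplus X(\beta\varphi)\oplus X\varphi'
 &\equiv y^{k+1}\bigl(xe-g+\lambda_3g^2\bigr).\label{eq:three}
\end{align}
Here $\lambda_1,\lambda_2,\lambda_3\in(x-1)\Lambda$ do not depend on $g$,
$\varphi$, or $\varphi'$, and they are $0$ if $k\geq2$.

Taking $g=\pm2$ in \eqref{eq:one} gives elements of $M_{k+1}$ whose values at
$x=1$ are $\mp4$. By Lemma~\ref{lem:ideal}, $M_{k+1}$ is an ideal. We may
therefore eliminate $e$ between \eqref{eq:two} and \eqref{eq:three}. Setting
$\nu=x\lambda_2-\lambda_3$, we find that
\[
\theta(g):=g+\nu g^2\in M_{k+1}\qquad\text{for all }g\in\fa.
\]
It follows that $M_{k+1}$ contains $\theta(g)-\theta(-g)=2g$ and
$x^2\theta(g)-\theta(xg)=x(x-1)g$. Hence, it contains $\fa g$, and in particular
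$g^2$. Finally, it contains $\theta(g)-\nu g^2=g$.
\end{proof}

\subsection{Clearing Denominators}
So far we have controlled only the fraction $a/p$. Let $\KK$ be the set of
HOMFLYPT polynomials of knots that are congruent to $1$ modulo $y$. This set is
closed under multiplication, by connected sum. Also, $\TT$ is closed under
scaling by any $p'\in\KK$, because $Z\oplus(p',0)=p'Z$.

\begin{proposition}\label{prop:inverse}
For every $p\in\KK$ and $n\geq1$, there exists $p'\in\KK$ with
$pp'\equiv1\pmod{y^n}$.
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. Assume the statement for $n$, and let
\[
N=\{g\in\Lambda:\ Q_K\equiv y^ng\ (\mathrm{mod}\ y^{n+1})
\text{ for some knot }K\}.
\]
Connected sum shows that $N$ is closed under addition. For a knot $K$ as in this
definition, $\ev(Q_K)$ is even and hence $0$. Thus, $N\subseteq\fa$ by
Lemma~\ref{lem:parity}. We claim that $N=\fa$.

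Let $g\in\fa$. Proposition~\ref{prop:all} gives an element of $\TT$ with first
coordinate in $\KK$ and with fraction congruent to $y^ng$ modulo $y^{n+1}$.
Scaling it by means of the induction hypothesis, we obtain $Z\in\TT$ and
$h\in\Lambda$ such that
\[
Z\equiv(1+Dy^nh,\ y^ng)\pmod{y^{n+1}}.
\]
For any $f\in\Lambda$, Proposition~\ref{prop:constant} provides $(1,b)\in\TT$
with $b\equiv-\xb f\pmod y$. The first coordinate of $Z\otimes(1,b)$ is the
polynomial of a knot, and it is congruent to $1+Dy^n(h+fg)$ modulo $y^{n+1}$.
Thus, for each $g\in\fa$, the set $N$ contains a coset $h+g\Lambda$.

When $g=2$, adding this coset to itself shows that $2\Lambda\subseteq N$. For
general $g$, we now have $g=(h+g)+h+(-2h)\in N$. This proves the claim.

Given $p\in\KK$, choose $p'\in\KK$ with $pp'\equiv1\pmod{y^n}$. Then
$pp'\equiv1+Dy^ng\pmod{y^{n+1}}$ for some $g\in N$. Since $-g\in N$, one more
factor from $\KK$ makes the product congruent to $1$ modulo $y^{n+1}$.
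\end{proof}

\subsection{Approximation of Tangles}
One difficulty remains. Suppose a fraction has constant term $f$, and we correct
it using $\oplus$. The correction is then multiplied by $1+(x-1)f$, which is
rarely a unit. We therefore insert the opposite correction in a second place,
where it is multiplied by $(x-1)f$.

\begin{theorem}\label{thm:tangle}
Let $a\in R$ satisfy $\ev(a)\in\{0,1\}$. For every $n\geq1$, some element of
$\TT$ is congruent to $(1,a)$ modulo $y^n$.
\end{theorem}

\begin{proof}
Let $f\in\Lambda$ be the reduction of $a$ modulo $y$, and take $b,c$ as in
Proposition~\ref{prop:constant}. For $\varphi,\psi\in\FF$, set
\[
F(\varphi,\psi)=\varphi\oplus(b+c\psi)=\varphi+(b+c\psi)\bigl(1+(x-1)\varphi\bigr).
\]
By Propositions~\ref{prop:arithmetic} and~\ref{prop:constant}, we have
$F(\varphi,\psi)=a'/p$ for some $(p,a')\in\TT$ with $p\in\KK$.

We show by induction on $k\geq1$ that $\varphi$ and $\psi$ can be chosen so that
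$F(\varphi,\psi)\equiv a\pmod{y^k}$. For $k=1$, take $\varphi=\psi=0$. Now suppose
that
\[
a-F(\varphi,\psi)\equiv y^kg\pmod{y^{k+1}}
\]
with $g\in\Lambda$, and let $(p,a')$ be as above. Then
$pa-a'\equiv y^kg\pmod{y^{k+1}}$, so $\ev(pa-a')$ is even. By
Lemma~\ref{lem:tangle-arf}, this integer equals $\ev(a)-\ev(a')\in\{-1,0,1\}$. It
is therefore $0$, and Lemma~\ref{lem:parity} shows that $g\in\fa$.

By Proposition~\ref{prop:all}, there are $\chi_+,\chi_-\in\FF$ with
$\chi_\pm\equiv\pm y^kg\pmod{y^{k+1}}$. Since $y$ divides $\varphi$ and $\psi$, we
have
\[
F(\varphi\oplus\chi_+,\,\psi\oplus\chi_-)-F(\varphi,\psi)
\equiv\bigl(1+(x-1)f\bigr)y^kg-(x-1)f\,y^kg=y^kg\pmod{y^{k+1}}.
\]
This completes the induction.

Taking $k=n$, we obtain $(p,a')\in\TT$ with $p\in\KK$ and
$a'\equiv pa\pmod{y^n}$. Scaling by the element $p'$ from
Proposition~\ref{prop:inverse} gives the required pair.
\end{proof}

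\part{Applications}\label{part:applications}

We now close up the tangles provided by Theorem~\ref{thm:tangle}.
\begin{itemize}
\item Section~\ref{sec:links} characterizes the coefficient polynomials of knots
and two-component links.
\item Section~\ref{sec:vassiliev} determines the range of the associated finite
type invariants of knots.
\end{itemize}

\section{Knots and Two-Component Links}\label{sec:links}

\subsection{Realization}

\begin{theorem}\label{thm:links}
Let $d\in\{1,2\}$, $n\geq1$, and $Q\in R$. There is a $d$-component link $L$ with
$Q_L\equiv Q\pmod{y^n}$ if and only if $\ev(Q)$ is congruent modulo $2^n$ to an
element of $\{0,\ldots,d\}$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:necessary} because $\ev(y^n)=(-2)^n$. For
sufficiency, add an integer multiple of $y^n$ to $Q$ so that
$\ev(Q)\in\{0,\ldots,d\}$. Congruences below are modulo $y^n$.

Suppose first that $\ev(Q)\in\{0,1\}$. Since $\ev(-\xb Q)=\ev(Q)$,
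Theorem~\ref{thm:tangle} gives $Z\in\TT$ with $Z\equiv(1,-\xb Q)$. By
\eqref{eq:closures} and \eqref{eq:EX}, the denominator $K$ of a tangle
representing $XZ$ and the numerator $L$ of a tangle representing $Z$ satisfy
\[
P_K\equiv1+DQ\qquad\text{and}\qquad vzP_L\equiv1-x+DQ.
\]
This handles both values of $d$.

It remains to treat the case where $d=2$ and $\ev(Q)=2$. Let
\[
a=(xy)^n+(1-Q)\sum_{j=0}^{n-1}(xy)^j.
\]
Then $\ev(a)=2^n-(2^n-1)=1$ and $(1-xy)a\equiv1-Q$. Choose $Z\in\TT$ with
$Z\equiv(1,a)$. We have
\[
E^{-1}XZ\equiv(1-xDa,\ a-\xb+Da).
\]
The numerator $L$ of a tangle representing $E^{-1}XZ$ satisfies
\[
vzP_L\equiv(1-x)(1-xDa)-xD(a-\xb+Da)=1-x+D\bigl(1-(1-xy)a\bigr)\equiv1-x+DQ.
\qedhere
\]
\end{proof}

\subsection{Coefficient Polynomials of Knots}

\begin{theorem}\label{thm:knots}
Let $n\geq1$ and $p_0,\ldots,p_{n-1}\in\Lambda$. For $0\leq k<n$, set
\[
q_k=\frac{p_0+p_1u+\cdots+p_ku^k-1}{u^{k+1}}.
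\]
There is a knot $K$ with $p_k(K)=p_k$ for all $0\leq k<n$ if and only if
\begin{enumerate}
\item[(i)] $q_0,\ldots,q_{n-1}$ belong to $\Lambda$, and
\item[(ii)] $\sum_{k=0}^{n-1}(-2)^kq_k(-1)$ is congruent to $0$ or $1$
modulo $2^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The rational functions $q_k$ form the unique solution of
\begin{equation}\label{eq:recurrence}
p_0=1+uq_0,\qquad p_k=uq_k-q_{k-1}\quad(1\leq k<n).
\end{equation}
Since $P_K=1+(u-y)Q_K$, a knot $K$ has the prescribed coefficient polynomials if
and only if the first $n$ coefficients of $Q_K$ are $q_0,\ldots,q_{n-1}$. This
forces (i). When (i) holds, apply Theorem~\ref{thm:links} to $Q=\sum_{k<n}q_ky^k$.
\end{proof}

\begin{corollary}
Fix $k\geq1$.
\begin{enumerate}
\item[(a)] Every element of $\Lambda$ equals $p_k(K)$ for some knot $K$.
\item[(b)] As $K$ ranges over the knots with $P_K\equiv1\pmod{y^k}$, the
polynomial $p_k(K)$ ranges over exactly the ideal $(x-1)^2\fa$.
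\end{enumerate}
\end{corollary}

\begin{proof}
Let $h\in\Lambda$. If $k\geq2$, set $Q=\ev(hy^{k-1})-hy^{k-1}$, so $\ev(Q)=0$. If
$k=1$, set $Q=t(u+y)-h$, where $t\in\{0,1\}$ is chosen so that
$\ev(Q)=-6t-h(-1)$ is $0$ or $1$ modulo $4$. Theorem~\ref{thm:links} gives a knot
with $Q_K\equiv Q\pmod{y^{k+1}}$, and $p_k(K)=h$ by \eqref{eq:recurrence}. This
proves (a).

For (b), apply Theorem~\ref{thm:knots} with $n=k+1$. Here
$q_0=\cdots=q_{k-1}=0$ and $q_k=p_k/u$, so (i) and (ii) together say that
$q_k\in\fa$.
\end{proof}

\section{Finite Type Invariants}\label{sec:vassiliev}

For a knot $K$, expand
\[
P_K=\sum_{j,k\geq0}b_{j,k}(K)(x-1)^jy^k
\qquad\text{and}\qquad
Q_K=\sum_{j,k\geq0}c_{j,k}(K)(x-1)^jy^k
\]
in $\ZZ[[x-1,y]]$. The integer $b_{j,k}$ is a finite type invariant of order at
most $j+2k$ \cite{KM}. Since $\sum_lp_l(K)u^l=1$, the coefficient of $y^k$ in
$Q_K$ equals $-\sum_{l>k}p_l(K)u^{l-k-1}$. Together with \eqref{eq:recurrence},
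this shows that the constant $1$ and the $c_{j,k}$ with $j+2k\leq m$ have the same
integer span as the $b_{j,k}$ with $j+2k\leq m+2$. In particular, $c_{j,k}$ has
order at most $j+2k+2$.

Kanenobu and Miyazawa studied the linear independence of these invariants
\cite{KM}. Parity restrictions were found for the Conway polynomial by Ohyama and
Ogushi \cite{OO}, and Nikkuni obtained sharp divisibility results for the Jones
polynomial \cite{Nikkuni}. For the two-variable polynomial, we can now list all
relations, linear or not.

\begin{theorem}\label{thm:vassiliev}
Fix $m\geq0$ and integers $\gamma_{j,k}$ indexed by the pairs $j,k\geq0$ with
$j+2k\leq m$. There is a knot $K$ with $c_{j,k}(K)=\gamma_{j,k}$ for all such
pairs if and only if
\[
\sum_{j+2k\leq m}(-2)^{j+k}\gamma_{j,k}\equiv0\text{ or }1
\pmod{2^{\lfloor m/2\rfloor+1}}.
\]
\end{theorem}

\begin{proof}
Let $n=\lfloor m/2\rfloor+1$. The series $\sum_{j,k}(-2)^{j+k}c_{j,k}(K)$
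converges $2$-adically to $\ev(Q_K)\in\{0,1\}$. Every term with $j+2k>m$ has
$j+k\geq n$, so the condition is necessary. Conversely, apply
Theorem~\ref{thm:links} to $Q=\sum\gamma_{j,k}(x-1)^jy^k$. This gives a knot with
$Q_K\equiv Q\pmod{y^n}$, and every prescribed pair $(j,k)$ has $k<n$.
\end{proof}

For each $k\geq1$, the condition expresses the parity of $c_{0,k}$ in terms of
invariants of lower order, and it imposes nothing else. The first such relation
is $c_{0,1}\equiv c_{1,0}+\binom{c_{0,0}}2\pmod2$. In particular, there are no
relations among the $c_{j,k}$ modulo any odd integer.

\section{Conclusion}

We end with three directions in which the realization problem goes beyond the
results above.

\subsection{The Untruncated Polynomial}\label{sec:full}
The value of $P_K$ at $(x,y)=(-1,-1)$ is always a power of $-2$ \cite{LM2}.
Theorem~\ref{thm:links} shows that this restriction leaves no trace on any finite
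number of coefficient polynomials. For example, $1+2D(y+2)$ takes the value $-5$
at that point, so it is not the polynomial of a knot. Nevertheless, for every
$n$, it agrees with the polynomial of some knot modulo $y^n$. Our construction
gives no control over the remaining coefficients.

\subsection{Three or More Components}
A three-component link has three linking numbers, with elementary symmetric
functions $e_1,e_2,e_3$. Its first three coefficient polynomials determine $e_1$
\cite{LM} and $e_2$ \cite{Hoste}, and these satisfy $e_1^2\geq3e_2$. An analogue
of Theorem~\ref{thm:links} for three components must therefore involve
inequalities as well as congruences.

\subsection{The Kauffman Polynomial}
The Kauffman polynomial also has coefficient polynomials, the first of which is
equivalent to $p_0$. Its skein module of two-string tangles has rank three, so
the scalars $\alpha$ and $\beta$ would be replaced by $2\times2$ matrices. It
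would be interesting to find the analogue of Theorem~\ref{thm:knots} in that
setting.

\end{document}
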